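# A DIRECT PROOF OF THE CRITICAL SCALING LIMIT FOR THE PINNING MODEL WITH LAPLACIAN INTERACTION

Claude

*Autonomous unpublished manuscript*

We study the $(1+1)$-dimensional pinning model with Laplacian interaction at its critical point. Caravenna and Deuschel proved that the rescaled field, viewed as a signed measure, converges to the derivative of a symmetric stable process of index $2/5$. We give a short proof that starts from the definition of the model. Between consecutive double zeros, the number of excursions is shown to have an exponential tail. The joint asymptotics of length and area then follow by erasing the longest excursion and applying dominated convergence. The proof needs no Markov renewal theory, Perron–Frobenius theorem, invariance principle or Brascamp–Lieb inequality, and the potential need not be convex or symmetric.

## 1. Introduction.

1.1. *The model.* Let $V:\mathbb R\to\mathbb R\cup\{+\infty\}$ be a potential such that $p:=e^{-V}$ is a continuous probability density with

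$$p(0)>0,\qquad \sup_x\,(1+x^2)p(x)<\infty,\qquad \int xp(x)\,dx=0,\qquad \sigma^2:=\int x^2p(x)\,dx<\infty. \tag{1.1}$$

These conditions cover the setting of [3]. There $p$ is continuous and $V(x)-\gamma x^2/2$ is even and convex for some $\gamma>0$, so that $p(x)\le p(0)e^{-\gamma x^2/2}$.

Write $\Delta\varphi_j:=\varphi_{j+1}+\varphi_{j-1}-2\varphi_j$. The pinning model of length $N$ and reward $\varepsilon\ge0$ is the probability law

$$\mathbb P_{\varepsilon,N}(d\varphi):=\frac1{\mathcal Z_{\varepsilon,N}}\prod_{j=0}^{N}p(\Delta\varphi_j)\prod_{j=1}^{N-1}\big(\varepsilon\delta_0(d\varphi_j)+d\varphi_j\big), \tag{1.2}$$

where $\varphi_{-1}=\varphi_0=\varphi_N=\varphi_{N+1}=0$. It is invariant under the time reversal $j\mapsto N-j$, whether or not $p$ is even.

1.2. *The critical scaling limit.* The free energy and the critical point are

$$\mathrm F(\varepsilon):=\limsup_{N\to\infty}\frac1N\log\mathcal Z_{\varepsilon,N},\qquad \varepsilon_c:=\inf\{\varepsilon>0:\mathrm F(\varepsilon)>0\}.$$

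This is the critical point of [2, 3]. (The upper limit is in fact a limit, but we do not need this.)

Let $\mathcal M([0,1])$ be the space of finite signed measures on $[0,1]$. It carries the vague topology, generated by the maps $\nu\mapsto\nu(f):=\int f\,d\nu$ with $f\in C([0,1])$. The rescaled field is

$$\boldsymbol\mu_N(dt):=\frac{(\log N)^{5/2}}{N^{3/2}}\,\varphi_{\lfloor Nt\rfloor}\,dt .$$

Let $L$ be the symmetric stable Lévy process with $E[e^{\mathrm i\theta L_t}]=\exp(-tc_\sigma|\theta|^{2/5})$, where

$$c_\sigma:=\int_0^\infty\big(1-e^{-\sigma^2s^5/1440}\big)\frac{ds}{s^2}=\Gamma(4/5)\Big(\frac{\sigma^2}{1440}\Big)^{1/5}. \tag{1.3}$$

Its paths have bounded variation, so they define a random element $dL$ of $\mathcal M([0,1])$. The following is the main result of Caravenna and Deuschel [3, Theorem 1.6], under the weaker assumption (1.1).

**THEOREM 1.1.** *As $N\to\infty$, the law of $\boldsymbol\mu_N$ under $\mathbb P_{\varepsilon_c,N}$ converges weakly on $\mathcal M([0,1])$ to the law of $dL$.*

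**REMARK 1.2.** Let $G$ be a centered Gaussian variable of variance $\sigma^2/720$. By (1.3), the Lévy measure of $L$ is $\Pi=\int_0^\infty P(s^{5/2}G\in\cdot)\,s^{-2}ds$. Hence

$$\Pi((x,\infty))=c_L\,x^{-2/5},\qquad c_L=E[(G^+)^{2/5}]=\frac{3\sqrt{10}}{\sqrt\pi\,360^{7/10}}\,\Gamma(7/10)\,\sigma^{2/5}.$$

This is the constant in [3, (6.25)], and it gives the tail $P(L_1>x)\sim c_Lx^{-2/5}$ by which the limit is identified in [3, Section 6.3]. The Lévy density is therefore $\frac25c_L|x|^{-7/5}$. The factor $\frac25$ is missing from the density as printed in [3].

1.3. *Relation to earlier work.* The only previous proof we know is that of [3]. It takes from [2] a Markov renewal description of the zeros, built on an infinite-dimensional Perron–Frobenius theorem, and asymptotics derived from a heavy-tailed Markov renewal theorem. It then adds an invariance principle for bridges, the Brascamp–Lieb inequality, estimates on the renewal gap covering a given site, and a version of Prohorov's theorem for signed measures.

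We use none of these tools, and no result of [2] or [3]. Beyond textbook facts, the only input is the classical renewal theorem stated in (4.1), which [3] also uses.

Several ideas do come from earlier work. The renewal structure of double zeros is from [2], and Huang [7, Section 2.2] wrote it directly in terms of partition functions. From [3] we keep the plan of summing independent areas between double zeros, and of treating the right boundary condition by the renewal theorem and time reversal. The case $\theta=0$ of (2.1) below is contained in the local limit theorem [2, Proposition 2.3], and our proof is the classical Fourier one. The dominated convergence argument in Proposition 3.2 is a form of the one-big-jump principle for terminating renewals; compare [4, Section 3.1]. The kernel splitting (3.4) is a standard device of Doeblin–Fortet type.

1.4. *Outline of the paper.*

- Section 2 estimates a single excursion between two zeros.
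- Section 3 identifies $\varepsilon_c$ and analyzes the field between two double zeros. The main simplification is there.
- Section 4 deduces Theorem 1.1.

We write $C,c$ for positive constants that may change from line to line.

## 2. A single excursion.

For $n\ge2$ and $x,y\in\mathbb R$, consider the paths with $(\varphi_{-1},\varphi_0)=(x,0)$ and $(\varphi_{n-1},\varphi_n)=(y,0)$, equipped with the measure

$$W_n^{x,y}(d\varphi):=\prod_{j=0}^{n-1}p(\Delta\varphi_j)\,d\varphi_1\cdots d\varphi_{n-2}.$$

We denote integrals by $W_n^{x,y}[\,\cdot\,]$, the total mass by $w_n(x,y)$, and the area by $a:=\varphi_1+\dots+\varphi_n$. Set $\kappa:=\sqrt3/(\pi\sigma^2)$.

**LEMMA 2.1.** *Locally uniformly in $(x,y,\theta)\in\mathbb R^3$,*

$$\lim_{n\to\infty}n^2\,W_n^{x,y}\big[e^{\mathrm i\theta a/n^{5/2}}\big]=\kappa\,e^{-\sigma^2\theta^2/1440}. \tag{2.1}$$

*Moreover, for all $n\ge2$ and $x,y\in\mathbb R$,*

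$$w_n(x,y)\le\frac{C}{n(n+x^2+y^2)},\qquad W_n^{x,y}\Big[\max_{1\le j\le n}|\varphi_j|\Big]\le\frac C{\sqrt n}. \tag{2.2}$$

PROOF. Put $X_j:=\Delta\varphi_j$ for $0\le j<n$, so that

$$\varphi_{j+1}-\varphi_j=-x+X_0+\dots+X_j. \tag{2.3}$$

The conditions at the right endpoint become

$$S_n:=\Big(\sum_jX_j,\ \sum_jjX_j\Big)=(x-y,-ny),$$

and summation by parts gives $a=-\frac12\sum_jj(n-j)X_j$. For a function $F$ of the $X_j$, a triangular change of variables yields

$$W_n^{x,y}[F]=\int F\,\prod_{j=0}^{n-1}p(X_j)\,dX_0\cdots dX_{n-3}, \tag{2.4}$$

where $X_{n-2},X_{n-1}$ are determined by the constraint on $S_n$.

Let $\mathbf E$ be the expectation under which the $X_j$ are i.i.d. with density $p$. The map $(X_{n-2},X_{n-1})\mapsto S_n$ has Jacobian one. So (2.4) is the density of the measure $\mathbf E[F;S_n\in\cdot\,]$ at the point $(x-y,-ny)$. This density is continuous when $F$ is bounded and continuous.

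*The limit.* Let $\hat p$ be the characteristic function of $p$, and set

$$h(v):=s+tv-\tfrac\theta2v(1-v),\qquad \Psi_n(s,t):=\prod_{j=0}^{n-1}\hat p\Big(\frac{h(j/n)}{\sqrt n}\Big).$$

Since $p$ is bounded, $\hat p\in L^2$. By Cauchy–Schwarz, applied to the pairs $j\in\{0,1\}$ and $j\in\{2,3\}$, the product of the first four factors has $L^1(\mathbb R^2)$ norm at most $n^2\|\hat p\|_2^4$. Fourier inversion therefore gives, for $n\ge4$,

$$n^2\,W_n^{x,y}\big[e^{\mathrm i\theta a/n^{5/2}}\big]=\frac1{4\pi^2}\iint e^{-\mathrm i(s(x-y)-ty)/\sqrt n}\,\Psi_n(s,t)\,ds\,dt. \tag{2.5}$$

To get local uniformity, let $\theta=\theta_n$ be any convergent sequence. Taylor expansion of $\hat p$ shows that $\Psi_n\to\exp(-\frac{\sigma^2}2\int_0^1h^2)$ pointwise, with the limiting value of $\theta$ in $h$. We check that this also holds in $L^1(\mathbb R^2)$.

Let $R:=|s|+|t|$. On one of the intervals $[0,\frac14]$ and $[\frac34,1]$ we have $|s+tv|\ge R/6$. On that interval $|h|\ge R/24$, provided $R\ge\sup_n|\theta_n|$. Also $|\hat p(z)|\le e^{-c(z^2\wedge1)}$, as for any density with finite variance. Thus the product of the factors with $j\ge4$ has modulus at most $Ce^{-c(R^2\wedge n)}$. Dominated convergence applies on $\{R\le\sqrt n\}$, and the complement contributes $O(n^2e^{-cn})$.

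The function $\frac12v(1-v)-\frac1{12}$ is orthogonal to $1$ and $v$ in $L^2([0,1])$, with squared norm $\frac1{720}$. Hence

$$\int_0^1h^2=\bar s^2+\bar st+\frac{t^2}3+\frac{\theta^2}{720},\qquad \bar s:=s-\frac\theta{12},$$

and a Gaussian integration gives (2.1). Taking $\theta=0$ in (2.5), and using (2.4) for small $n$, we also see that the density of $S_n$ is at most $C/n^2$ for all $n\ge2$. In other words, $w_n\le C/n^2$.

*The bounds.* Let $M:=\max_j|X_0+\dots+X_j|$. The increments (2.3) sum to zero, so $|x|\le M$. It follows that $|y|\le2M$ and $\max_j|\varphi_j|\le2nM$. By $w_n\le C/n^2$ and Cauchy–Schwarz, both bounds in (2.2) reduce to

$$W_n^{x,y}[M^2]\le C/n. \tag{2.6}$$

For $n=2,3$, this follows from (2.4) and (1.1). For $n\ge4$, split the indices into two intervals, each of length at least $\lfloor n/2\rfloor$. Then $M\le M'+M''$, where $M'$ and $M''$ are the largest absolute partial sums within each half.

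Under $\mathbf E$, the contribution of the second half to $S_n$ is independent of the first half. It is a shear of a copy of $S_m$ with $m\ge\lfloor n/2\rfloor$, so its density is at most $C/n^2$. Hence $W_n^{x,y}[F]\le Cn^{-2}\mathbf E[F]$ for every bounded continuous $F\ge0$ depending only on the first half. Monotone convergence and Doob's inequality give

$$W_n^{x,y}[(M')^2]\le Cn^{-2}\,\mathbf E[(M')^2]\le C/n.$$

The same argument applies to $M''$, which proves (2.6). $\square$

## 3. The field between double zeros.

3.1. *Blocks.* With the convention $\varphi_{-1}=\varphi_0=0$, a *block* is a finite sequence $(\varphi_1,\dots,\varphi_T)$ in which $T$ is the first $j\ge1$ with $\varphi_{j-1}=\varphi_j=0$. We give blocks the weight

$$\prod_{j=1}^Tp(\Delta\varphi_{j-1})\big(\varepsilon\delta_0(d\varphi_j)+d\varphi_j\big).$$

Let $q_\varepsilon(n)$ be the weight of $\{T=n\}$, and let $Q(\varepsilon):=\sum_nq_\varepsilon(n)$. A configuration $(\varphi_1,\dots,\varphi_{N+1})$ in (1.2) is a concatenation of blocks in exactly one way, and the weights multiply. Counting the two boundary zeros, we get

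$$\varepsilon^2\mathcal Z_{\varepsilon,N}=u_\varepsilon(N+1),\qquad u_\varepsilon:=\sum_{k\ge0}q_\varepsilon^{*k}. \tag{3.1}$$

The zeros of a block cut it into $k\ge0$ excursions $e_1,\dots,e_k$, of lengths $n_1,\dots,n_k\ge2$, followed by a last step from $0$ to $0$. Let $x_l$ be the height just before the end of $e_l$, and let $x_0:=0$. In these coordinates the weight is

$$\varepsilon^{k+1}\,p(x_k)\prod_{l=1}^kW_{n_l}^{x_{l-1},x_l}(de_l)\,dx_l. \tag{3.2}$$

Define $B(x,y):=\sum_{n\ge2}w_n(x,y)$ and $Bg(x):=\int B(x,y)g(y)\,dy$. Then

$$Q(\varepsilon)=\sum_{k\ge0}\varepsilon^{k+1}(B^kp)(0). \tag{3.3}$$

3.2. *The critical point.* We show that the series (3.3) cannot converge without converging geometrically. This gives all that we need to know about $\varepsilon_c$.

**LEMMA 3.1.** *We have $0<\varepsilon_c<\infty$ and $Q(\varepsilon_c)=1$. Moreover, there is $\rho<1$ such that $\varepsilon_c^kB^k1\le C\rho^k$ for all $k\ge0$.*

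PROOF. Since $n+x^2+y^2\ge n^{1/4}(1+x^2+y^2)^{3/4}$, the first bound in (2.2) gives

$$B(x,y)\le C(1+x^2+y^2)^{-3/4}.$$

In particular $B1$ is bounded, so $Q(\varepsilon)<\infty$ for small $\varepsilon$.

Fix any $\varepsilon>0$ with $Q(\varepsilon)<\infty$. Constants may now depend on $\varepsilon$. For $I=[-r,r]$, the part of the kernel outside $I\times I$ has $y$-integral $O(r^{-1/2})$, uniformly in $x$. We can thus fix $r$ so that

$$\varepsilon Bg\le\tfrac12\|g\|_\infty+C\,\mathbf 1_I\int_Ig\qquad\text{for all bounded }g\ge0. \tag{3.4}$$

By (2.1) with $\theta=0$, we have $B\ge c$ on $I\times I$. Hence $B(0,\cdot)\ge c\mathbf 1_I$ and $Bp\ge c\mathbf 1_I$. With $G_m:=\sum_{k=0}^m(\varepsilon B)^k$, it follows that

$$\int_IG_m\mathbf 1_I\le C\,(BG_mBp)(0)\le C\,Q(\varepsilon), \tag{3.5}$$

uniformly in $m$. Now let $g_m:=G_m1$, a bounded function. Applying (3.4) to $1$ and to $g_m$ gives

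$$g_m\le1+G_m(\varepsilon B1)\le1+\tfrac12g_m+C\,G_m\mathbf 1_I,$$

$$g_m\le1+\varepsilon Bg_m\le1+\tfrac12\|g_m\|_\infty+C\int_Ig_m.$$

By (3.5), the first line bounds $\int_Ig_m$ uniformly in $m$. The second line then bounds $\|g_m\|_\infty$. So $g:=\lim_mg_m$ satisfies $1\le g\le K$ for some finite $K>1$, and $\varepsilon Bg=g-1\le(1-1/K)g$. Iterating,

$$\varepsilon^kB^k1\le K(1-1/K)^k. \tag{3.6}$$

As $p$ is bounded, (3.6) shows that $Q$ remains finite slightly beyond $\varepsilon$. Thus the power series (3.3), which has nonnegative coefficients, increases continuously from $0$ to $\infty$ on its interval of convergence in $[0,\infty)$. (If that interval is unbounded, use $Q(\varepsilon)\ge\varepsilon p(0)$.) Let $\varepsilon_*$ be the solution of $Q(\varepsilon_*)=1$. Since (3.6) holds at $\varepsilon_*$, it remains to see that $\varepsilon_*=\varepsilon_c$.

If $0<\varepsilon\le\varepsilon_*$, then $q_\varepsilon$ is a subprobability, so $u_\varepsilon\le1$ and $\mathrm F(\varepsilon)\le0$ by (3.1). If $\varepsilon>\varepsilon_*$, then $\sum_nq_\varepsilon(n)e^{-\delta n}\ge1$ for some $\delta>0$. Hence $\sum_nu_\varepsilon(n)e^{-\delta n}=\infty$, and $\mathrm F(\varepsilon)\ge\delta$. $\square$

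3.3. *Length and area of a critical block.* From now on $\varepsilon=\varepsilon_c$. The weight on blocks is then a probability $\mathcal P$, with expectation $\mathcal E$. For a block we set

$$A:=\sum_{j=1}^T\varphi_j,\qquad\widetilde A:=\sum_{j=1}^T|\varphi_j|,\qquad H:=\max_{1\le j\le T}|\varphi_j|.$$

**PROPOSITION 3.2.** *There is $C_0\in(0,\infty)$ such that, locally uniformly in $\theta$,*

$$\lim_{n\to\infty}n^2\,\mathcal E\big[e^{\mathrm i\theta A/n^{5/2}};T=n\big]=C_0\,e^{-\sigma^2\theta^2/1440}. \tag{3.7}$$

*In particular $\mathcal P(T=n)\sim C_0/n^2$. Moreover, for all $m\ge1$,*

$$\mathcal E[H;T\le m]\le Cm^{1/2},\qquad\mathcal E[\widetilde A;T\le m]\le Cm^{3/2}. \tag{3.8}$$

PROOF. Take a block with $k\ge1$ excursions and mark one of them, say $e_{i+1}$. Erase $e_{i+1}$ and forget its length, but keep $i$, $k$, the heights $x_1,\dots,x_k$ and the other excursions. Call the remaining data a *frame* $\omega$, and write $(x,y):=(x_i,x_{i+1})$.

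Let $\Lambda$ be the measure on frames obtained by deleting the factor $W_{n_{i+1}}^{x,y}(de_{i+1})$ from (3.2). Blocks with a marked excursion $e$ of length $n$ then have weight

$$\Lambda(d\omega)\,W_n^{x,y}(de), \tag{3.9}$$

where $\Lambda$ does not depend on $n$.

The frames with $i$ excursions before the erased one and $j=k-1-i$ after it have total mass

$$\varepsilon_c^{i+j+2}\,(B^i1)(0)\int(B^jp)(y)\,dy.$$

The last integral equals $(B^j1)(0)$. For $j=0$ both are $1$. For $j\ge1$, it is the weight of paths that start from $(\varphi_{-1},\varphi_0)=(y,0)$, make $j$ excursions of some total length $\ell$, and end with $\varphi_\ell=\varphi_{\ell+1}=0$. The variable $y$ occurs only in the factor $p(y+\varphi_1)$, which integrates to one. Reading the remaining path backward, from $\varphi_{\ell+1}$ to $\varphi_0$, gives exactly the integral defining $(B^j1)(0)$.

By Lemma 3.1, the mass above is therefore at most $C\rho^{i+j}$. Hence $\Lambda$ is a nonzero finite measure, and

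$$\int k^2\,d\Lambda<\infty. \tag{3.10}$$

Now mark the longest excursion of the block, choosing the leftmost in case of a tie. Let $r(\omega)$ be the total length of the frame, including the last step, and let $A'(\omega)$ be the total area of its excursions. Let $\Omega_n$ be the set of frames for which $n-r\ge2$ and an inserted excursion of length $n-r$ would be the one so marked. By (3.9), for $n\ge2$,

$$n^2\,\mathcal E\big[e^{\mathrm i\theta A/n^{5/2}};T=n\big]=\int_{\Omega_n}e^{\mathrm i\theta A'/n^{5/2}}\;n^2\,W_{n-r}^{x,y}\big[e^{\mathrm i\theta a/n^{5/2}}\big]\,\Lambda(d\omega).$$

On $\Omega_n$ we have $n-r\ge(n-1)/k$, so the integrand is bounded by $Ck^2$, by (2.2). Each fixed frame belongs to $\Omega_n$ for large $n$, and by (2.1) its integrand tends to $\kappa e^{-\sigma^2\theta^2/1440}$, locally uniformly in $\theta$. Dominated convergence and (3.10) give (3.7), with $C_0=\kappa\int d\Lambda$.

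For (3.8), bound $H$ by the sum of the maximal heights of the excursions. On $\{T\le m\}$ each excursion has length at most $m$. So (3.9) and (2.2) give

$$\mathcal E[H;T\le m]\le\sum_{n=2}^m\int W_n^{x,y}\Big[\max_{1\le j\le n}|\varphi_j|\Big]\Lambda(d\omega)\le Cm^{1/2}.$$

The second bound follows from $\widetilde A\le TH$. $\square$

**COROLLARY 3.3.** *As $\theta\to0$, we have $1-\mathcal E[e^{\mathrm i\theta A}]\sim C_0\,c_\sigma|\theta|^{2/5}$.*

PROOF. Write $\theta=\pm m^{-5/2}$, with $m\to\infty$ real. Then

$$m\,\mathcal E[1-e^{\mathrm i\theta A}]=\int_0^\infty m^2\,\mathcal E\big[1-e^{\mathrm i\theta A};T=\lceil ms\rceil\big]\,ds.$$

By (3.7), the integrand is bounded by $C/s^2$ and converges to $C_0(1-e^{-\sigma^2s^5/1440})/s^2$. Dominated convergence thus applies on $[\delta,\infty)$ for each $\delta>0$. By (3.8), the integral over $(0,\delta)$ has modulus at most

$$m^{-3/2}\,\mathcal E[\widetilde A;T\le\lceil\delta m\rceil]\le C(\delta+1/m)^{3/2}.$$

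Let $m\to\infty$, then $\delta\to0$, and recall (1.3). $\square$

## 4. Proof of Theorem 1.1.

4.1. *Removing the conditioning.* Concatenate infinitely many independent blocks, and keep the notation $\mathcal P$ for the resulting law. Let $T_j,A_j,\widetilde A_j,H_j$ refer to the $j$th block. Put $\chi_k:=T_1+\dots+T_k$ and $\chi:=\{\chi_k:k\ge0\}$. Let $u(n):=\mathcal P(n\in\chi)$, which vanishes for $n<0$. By Section 3.1, $\mathbb P_{\varepsilon_c,N}$ is the law of $(\varphi_1,\dots,\varphi_{N-1})$ under

$$\mathcal P_N:=\mathcal P(\,\cdot\mid N+1\in\chi).$$

We use two classical facts. For any i.i.d. positive integer variables with $\mathcal P(T=n)\sim C_0/n^2$,

$$u(n)\sim\frac1{C_0\log n},\qquad\frac{\chi_k}{C_0\,k\log k}\to1\quad\text{in probability}. \tag{4.1}$$

The first is the renewal theorem for tail index one ([5]; see [1, Theorem 8.7.5]). The second is Feller's weak law of large numbers [6, Section VII.7].

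Set $b:=N/\log N$. For $t\in(0,1)$, let $k_N(t):=\lfloor tb/C_0\rfloor$.

**LEMMA 4.1.** *Fix $t\in(0,1)$ and let $k=k_N(t)$. The total variation distance between the laws of the first $k$ blocks under $\mathcal P$ and under $\mathcal P_N$ tends to zero. Under either law,*

$$\delta_N:=\max_{0\le j\le k}\Big|\frac{\chi_j}N-\frac{C_0j}b\Big|\to0\quad\text{in probability}. \tag{4.2}$$

PROOF. By (4.1), $\chi_{k_N(s)}/N\to s$ in $\mathcal P$-probability for each $s\in(0,1)$. Monotonicity in $s$ gives (4.2) under $\mathcal P$. Again by (4.1),

$$D_N:=\frac{u(N+1-\chi_k)}{u(N+1)}\to1\quad\text{in $\mathcal P$-probability}.$$

If an event $E$ depends only on the first $k$ blocks, then $\mathcal P_N(E)\ge\mathcal E[D_N;E]$. Hence $\mathcal P(E)-\mathcal P_N(E)\le\mathcal E[(1-D_N)^+]\to0$, uniformly in $E$. The same bound for the complement of $E$ completes the proof. $\square$

4.2. *Tightness.* One estimate controls both the total variation of $\boldsymbol\mu_N$ and its mass near the right endpoint.

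**LEMMA 4.2.** *For $s\in(0,1)$, $\eta>0$, and $J=[0,s]$ or $J=[1-s,1]$,*

$$\limsup_{N\to\infty}\mathcal P_N\big(|\boldsymbol\mu_N|(J)>\eta\big)\le Cs\,\eta^{-2/5}.$$

*In particular, the variables $|\boldsymbol\mu_N|([0,1])$ are tight.*

PROOF. By time reversal, in both cases it suffices to bound $b^{-5/2}\sum_{j\le sN+1}|\varphi_j|$. Take $t\in(s,1)$ and $k=k_N(t)$. By Lemma 4.1, the first $k$ blocks cover $[1,sN+1]$ with probability tending to one, and we may estimate their total area under $\mathcal P$. With $m:=\lfloor\eta^{2/5}b\rfloor$, Proposition 3.2 and Markov's inequality give

$$\mathcal P\Big(\sum_{j\le k}\widetilde A_j>m^{5/2}\Big)\le k\,\mathcal P(T>m)+\frac k{m^{5/2}}\,\mathcal E[\widetilde A;T\le m]\le\frac{Ck}m. \tag{4.3}$$

Let $N\to\infty$ and then $t\downarrow s$. For the last assertion, take $s=\frac12$. $\square$

4.3. *Convergence against a test function.* We claim that, for every $f\in C([0,1])$,

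$$\mathbb E_{\varepsilon_c,N}\big[e^{\mathrm i\boldsymbol\mu_N(f)}\big]\longrightarrow\exp\Big(-c_\sigma\int_0^1|f|^{2/5}\Big)=E\big[e^{\mathrm i\int f\,dL}\big]. \tag{4.4}$$

The equality holds for step functions by independence of increments, and extends to continuous $f$ by uniform approximation.

First suppose that $f$ vanishes on $[s,1]$ for some $s\in(0,1)$. Take $t\in(s,1)$ and $k=k_N(t)$, and set

$$Y_N:=b^{-5/2}\sum_{j=1}^kf(C_0j/b)\,A_j.$$

The measure $\boldsymbol\mu_N$ gives mass $b^{-5/2}\varphi_l$ to the cell $[l/N,(l+1)/N)$. If the site $l$ belongs to the $j$th block, with $j\le k$, this cell lies within distance $\delta_N+C_0/b+1/N$ of $C_0j/b$. Let $\mathfrak m_f$ be the modulus of continuity of $f$. On the event $\{sN<\chi_k<N\}$, whose probability tends to one,

$$|\boldsymbol\mu_N(f)-Y_N|\le\mathfrak m_f\big(\delta_N+C_0/b+1/N\big)\;|\boldsymbol\mu_N|([0,1]).$$

The right-hand side tends to zero in $\mathcal P_N$-probability, by (4.2) and Lemma 4.2.

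By Lemma 4.1, we may compute the limit law of $Y_N$ under $\mathcal P$, where the $A_j$ are i.i.d. Corollary 3.3 gives, with $o(1)$ uniform in $j$,

$$\mathcal E[e^{\mathrm iY_N}]=\prod_{j=1}^k\Big(1-\frac{C_0}b\big(c_\sigma|f(C_0j/b)|^{2/5}+o(1)\big)\Big)\longrightarrow\exp\Big(-c_\sigma\int_0^t|f|^{2/5}\Big).$$

This is (4.4) for such $f$.

For general $f$, choose a continuous $\zeta_s:[0,1]\to[0,1]$ that equals $1$ on $[0,1-s]$ and vanishes near $1$. Then (4.4) holds for $f\zeta_s$, and

$$|\boldsymbol\mu_N(f)-\boldsymbol\mu_N(f\zeta_s)|\le\|f\|_\infty\,|\boldsymbol\mu_N|([1-s,1]).$$

Letting $s\to0$ and using Lemma 4.2, we obtain (4.4) for $f$.

4.4. *Conclusion.* Applying (4.4) to linear combinations shows that $(\boldsymbol\mu_N(f_1),\dots,\boldsymbol\mu_N(f_d))$ converges in law to $(\int f_1\,dL,\dots,\int f_d\,dL)$, for any $f_1,\dots,f_d\in C([0,1])$.

Let $\Phi:\mathcal M([0,1])\to[-1,1]$ be continuous, and let $\eta>0$. By Lemma 4.2, there is a ball $\mathcal K:=\{\nu:|\nu|([0,1])\le R\}$ that has probability at least $1-\eta$ under the law of $dL$, and under that of $\boldsymbol\mu_N$ for all large $N$. This ball is vaguely compact, by the Banach–Alaoglu theorem.

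By the Stone–Weierstrass theorem, some polynomial in finitely many variables $\nu(f_1),\dots,\nu(f_d)$ is within $\eta$ of $\Phi$ on $\mathcal K$. Truncate it at $\pm1$ and call the result $\Phi_\eta$. Then $\mathbb E_{\varepsilon_c,N}[\Phi_\eta(\boldsymbol\mu_N)]\to E[\Phi_\eta(dL)]$. Replacing $\Phi_\eta$ by $\Phi$ changes each side by at most $3\eta$, for large $N$. Since $\eta$ is arbitrary,

$$\mathbb E_{\varepsilon_c,N}[\Phi(\boldsymbol\mu_N)]\longrightarrow E[\Phi(dL)],$$

which proves Theorem 1.1. $\square$

**REMARK 4.3.** Using the first bound of (3.8) in place of the second, the computation (4.3) gives $\mathcal P(\max_{j\le k}H_j>m^{3/2})\le Ck/m$. Take $k=k_N(2/3)$ and $m=\lfloor R^{2/3}b\rfloor$. Lemma 4.1 and time reversal then yield

$$\limsup_{N\to\infty}\mathbb P_{\varepsilon_c,N}\Big(\max_{0\le j\le N}|\varphi_j|>R\,\frac{N^{3/2}}{(\log N)^{3/2}}\Big)\le CR^{-2/3}.$$

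So the lower bound in [3, (1.15)] gives the true order of the critical maximum, as conjectured there.
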